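\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{The full twist on the cells of Hecke categories.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use the Hodge theory of Soergel bimodules to decide when the classical
eigenvalue of the full twist on a two-sided cell of a finite Coxeter group
lifts to an isomorphism of functors. It does so unless the cell is
exceptional, and then exactly the even powers of the full twist act as
shifts. It follows that the conjecture of Elias and Hogancamp, that the full
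twist is always categorically diagonalisable, is false in types $E_7$, $E_8$,
$H_3$ and $H_4$. We also prove their predicted action of the half twist on
objects in every finite type, and the formula conjectured by Elias and Jensen
for its action on $p$-cells.
\end{abstract}

\section{Introduction}

The eigenvalues of the full twist in the Hecke algebras of type $A$ govern the
effect of a change of framing on the coloured Homfly invariants. Aiston and
Morton \cite{AM} gave a skein-theoretic construction of orthogonal
quasi-idempotents $e_\lambda$, one for each Young diagram $\lambda$. They
showed by the same means that, apart from framing variables, the full twist
multiplies $e_\lambda$ by
\begin{equation}\label{classical}
v^{-n_\lambda},\qquad n_\lambda=\sum_i\lambda_i^2-\sum_j(\lambda^\vee_j)^2,
\end{equation}
where our $v$ is their $s^{-1}$. For a general finite Coxeter group $W$, with
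longest element $w_0$, the two-sided cells $\lambda$ take the place of the
Young diagrams. By a theorem of Mathas \cite{Mat} the eigenvalue is then
$v^{2r(\lambda)}$, where, in terms of Lusztig's $a$-function,
\[
c(\lambda)=a(w_0\lambda),\qquad r(\lambda)=a(w_0\lambda)-a(\lambda).
\]

The strongest form of the type $A$ result is due to Elias and Hogancamp
\cite{EH1,EH2}. They replace the Hecke algebra by the category of Soergel
bimodules, the full twist by its Rouquier complex $F$, and the eigenvalue by
the shift $(2r(\lambda))[-2c(\lambda)]$. They then construct chain maps, called
eigenmaps, which identify $F$ with this shift on each cell, and use them to
lift the Young idempotents. They conjecture that $F$ can be diagonalised in
this way for every finite Coxeter group. Recent steps towards type $B$ can be
found in \cite{Cat}.

In this paper we determine, for every finite $W$ and every cell, whether $F$
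acts on the cell as a shift. On objects it always does, with the lower cells
confined to lower homological degrees, as Elias and Hogancamp predicted
(Theorem~\ref{triangular}). On morphisms there is a sign. Our main result,
Theorem~\ref{main}, states that for $k\ge1$
\begin{quote}
\emph{the functor $F^k\otimes-$ on the cell $\lambda$ is isomorphic to the
shift $(2kr(\lambda))[-2kc(\lambda)]$ if and only if $k$ is even or $\lambda$
is not exceptional.}
\end{quote}
Exceptional cells occur precisely when $W$ has a factor of type $E_7$, $E_8$,
$H_3$ or $H_4$. For these groups we deduce that no collection of eigenmaps
diagonalises $F$, so that the conjecture is false (Theorem~\ref{false}).

The statement about objects, taken modulo lower cells, is proved in any
characteristic (Theorem~\ref{objects}). This establishes the formula for the
action of the half twist on the $p$-canonical basis conjectured by Elias and
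Jensen \cite{EJ}, which had been checked by computer in rank at most $6$.

We leave two questions open. Where eigenmaps are not excluded we construct
them only modulo lower and incomparable cells, so we do not prove that $F$ is
diagonalisable for the remaining groups. Nor do we prove the further prediction
of \cite{EJ} that the homological shift is monotone on $p$-cells.

For Weyl groups in characteristic zero there are close relatives of
Theorem~\ref{triangular} in the work of Mazorchuk \cite{Maz2} and of Ko,
Mazorchuk and Mr{\accent22 d}en \cite{KMM} on category $\mathcal O$, and of
Bezrukavnikov, Finkelberg and Ostrik \cite{BFO} on the long intertwining
functor. Mazorchuk \cite{Maz7} has also studied objects of category
$\mathcal O$ on which the Serre functor acts as a shift. Ostrik \cite{Ost}
found another categorical anomaly of the exceptional cells, in the associator
of Lusztig's tensor category.

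Our sign has a simple source. The half twist anticommutes with the Lefschetz
operator on a product of two Soergel bimodules, and so alters the
Hodge--Riemann form in degree $-i$ by $(-1)^i$. The effect on the full twist
can be absorbed by a change of normalisation exactly when the cell is not
exceptional.

\section{The Hecke algebra and Soergel bimodules}\label{soergel}

Let $(W,S)$ be a finite Coxeter system with length function $\ell$. Its Hecke
algebra has generators $\sigma_s$ satisfying the braid relations and
$\sigma_s-\sigma_s^{-1}=v^{-1}-v$. Write $b_w=\sum_yp_{y,w}\sigma_y$ for the
Kazhdan--Lusztig basis, so that $b_s=\sigma_s+v$.

Let $R$ be the ring of polynomial functions on the real reflection
representation, with linear functions in degree $2$, and let $\cH$ be the
category of Soergel bimodules, with maps of degree zero. We write tensor
products of objects by juxtaposition, and $\one$ for $R$. By \cite{Soe,EW1} the
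indecomposable objects are the $B_w(k)$, with classes $v^kb_w$, and
\begin{equation}\label{hom}
\Hom(B_x,B_y(k))=0\ \text{ for }k<0,\qquad \dim\Hom(B_x,B_y)=\delta_{xy}.
\end{equation}
We say that $z$ \emph{occurs} in $X$ if some $B_z(k)$ is a summand of $X$. The
\emph{parity} $\ell(w)+k \bmod 2$ of $B_w(k)$ is additive under tensor
products.

Every object $X$ has a two-sided adjoint $X^*$, with $B_w^*\cong B_{w^{-1}}$.
There is also a contravariant duality $\D$, with $\D(XY)\cong\D X\,\D Y$ and
$\D(B_w(k))\cong B_w(-k)$. We identify $B_w$ with $\D B_w$ by its intersection
form, and write $f^\dagger$ for $\D f$.

A map is \emph{radical} if none of its components between indecomposable
summands is invertible, and a complex is \emph{minimal} if its differentials
are radical. Every bounded complex is the direct sum of a contractible complex
and a minimal one, and the latter depends only on the homotopy type. We write
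$K^b$ for the bounded homotopy category and $[1]$ for its shift.

The Rouquier complex $\Delta_s$ is $B_s\to\one(1)$, with $B_s$ in degree $0$.
These complexes are invertible in $K^b(\cH)$, with inverses $\D\Delta_s$, and
satisfy the braid relations \cite{Rou}. Their product along a reduced word for
$w_0$ is the \emph{half twist} $\Delta$. Thus $\D\Delta\simeq\Delta^{-1}$, and
all terms of $\Delta$ have parity $\ell(w_0)$. The \emph{full twist} is
$F=\Delta^2$. The next lemma is known (see \cite{Rou,EH3}), and we include a
proof which covers all finite types.

\begin{lemma}\label{central}
\textup{(a)} For $s\in S$ we have $\Delta B_s\simeq B_{w_0sw_0}\Delta$.

\textup{(b)} Left multiplication by $f\in R$ on $\Delta$ is homotopic to right
multiplication by $w_0(f)$.

\textup{(c)} There are isomorphisms $\tau_Y:YF\to FY$ in $K^b(\cH)$, natural in
$Y\in\cH$ and compatible with shifts, with
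$\tau_{YY'}=(\tau_Y\otimes1)(1\otimes\tau_{Y'})$.
\end{lemma}

\begin{proof}
(a) The space of maps $\one(1)[-1]\to\Delta_s$ is one-dimensional, and $B_s$ is
the cone of any non-zero such map. Conjugation by $\Delta$ is an exact
equivalence which fixes $\one$ and takes $\Delta_s$ to $\Delta_{w_0sw_0}$.

(b) The cohomology of $\Delta_s$ is a shift of the twisted bimodule $R_s$, in
degree $0$. All the bimodules concerned are free on each side, so the
cohomology of $\Delta$ is a shift of $R_{w_0}$. Since $\Delta$ is invertible,
left multiplication by $f$ is homotopic to right multiplication by some
polynomial, which can be read off from the cohomology.

(c) By (a), $FYF^{-1}$ is homotopy equivalent to an object of $\cH$. On such
complexes the functor $H^0$ is fully faithful. As the cohomology of $F$ is a
shift of $R$, the K\"unneth formula gives a natural monoidal isomorphism
$H^0(FYF^{-1})\cong Y$.
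\end{proof}

When $W$ is a Weyl group there is also a Hecke category over a field of
characteristic $p$, whose indecomposable objects define the $p$-canonical basis
\cite{EW2,EJ}. Here \eqref{hom} can fail. The duality $\D$, the minimal
complexes and the Rouquier complexes still behave as described
\cite{EW2,ARV}, and the proof of Lemma~\ref{central}(a) is unchanged. We allow
this category in Lemma~\ref{nocancel} and Theorem~\ref{objects}. All other
results are stated over $\R$.

The \emph{multiplicity space} $V_z(X)=\bigoplus_iV_z^i(X)$ is defined by taking
$V^i_z(X)$ to be $\Hom(B_z(-i),X)$ modulo radical maps. Then
\begin{equation}\label{decomp}
X\cong\bigoplus_{z,i}V^i_z(X)\otimes B_z(-i),
\end{equation}
although not canonically. For $X=B_xB_y$, which is self-dual, the formula
$\langle f,f'\rangle=f^\dagger f'\in\End(B_z)=\R$ pairs $V_z^{-i}(X)$ with
$V_z^i(X)$.

Let $\rho\in R$ be the linear function with value $1$ on every simple coroot,
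so that $w_0(\rho)=-\rho$. The \emph{Lefschetz operator} $\eta$ on $B_xB_y$ is
multiplication by $\rho$ between the two factors.

\begin{theorem}[Elias and Williamson \cite{EW3}]\label{HR}
Let $x,y,z\in W$ and put $V=V_z(B_xB_y)$. For each $i\ge0$ the map
$\eta^i:V^{-i}\to V^i$ is an isomorphism. The symmetric form
$\langle f,\eta^if'\rangle$ is definite on the primitive subspace
$P^{-i}=V^{-i}\cap\ker\eta^{i+1}$, with sign
\[
(-1)^{(\ell(x)+\ell(y)-\ell(z)-i)/2}.
\]
\end{theorem}

In particular $V$ is spanned by the subspaces $\eta^jP^{-i}$.

\section{Cells}

Write $z\le w$ if $z$ occurs in some $YB_wY'$, and define $\le_L$ and $\le_R$
in the same way using $YB_w$ and $B_wY'$. The equivalence classes are the
\emph{two-sided}, \emph{left} and \emph{right cells}. Thus $\{w_0\}$ is the
lowest cell. We shall use the following standard properties
\cite{KL,L1,L2}, which hold for all finite $W$ by the positivity proved in
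\cite{EW1}. Here $\lambda$ is a two-sided cell.
\begin{itemize}
\item[(C1)] Lusztig's function $a$ is constant on two-sided cells, and
$\mu<\lambda$ implies $a(\mu)>a(\lambda)$. Multiplication by $w_0$ permutes the
two-sided cells and reverses their order.
\item[(C2)] If $B_z(k)$ is a summand of $B_xB_y$ then $|k|\le a(z)$. The
polynomial $p_{1,z}$ is divisible by $v^{a(z)}$.
\item[(C3)] If $x,y,z\in\lambda$ and $z$ occurs in $B_xB_y$ then
$x\sim_Rz\sim_Ly$. We have $\lambda^{-1}=\lambda$, and every left cell in
$\lambda$ meets every right cell in $\lambda$.
\item[(C4)] If $x,y\in\lambda$ and $x\sim_Ly^{-1}$ then $B_xB_y$ has a summand
$B_z(a(\lambda))$ with $z\in\lambda$.
\end{itemize}

For irreducible $W$, a cell is \emph{exceptional} if its irreducible
representations cannot be defined over $\mathbb C(v^2)$, using the generators
$v^{-1}\sigma_s$. Otherwise it is \emph{ordinary}. A cell of a product of
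groups is a product of cells, and we call it exceptional if any factor is.

\begin{theorem}[Lusztig {\cite[1.1, 1.3]{L3}}]\label{lusztig}
Among the irreducible groups, $E_7$ and $H_3$ have one exceptional cell each,
$E_8$ and $H_4$ have two each, and the others have none. In an ordinary cell,
$\ell(z)\equiv a(z)\bmod 2$ whenever $z\sim_Lz^{-1}$. In an exceptional cell,
every left cell contains two involutions whose lengths have opposite parity.
\end{theorem}

The last two statements extend at once to reducible groups. We need them in the
following form.

\begin{lemma}\label{parity}
The cell $\lambda$ is ordinary if and only if
$(-1)^{\ell(z)}=\varepsilon_1(z)\varepsilon_2(z)$ on $\lambda$, for some real
functions $\varepsilon_1$ constant on right cells and $\varepsilon_2$ constant
on left cells.
\end{lemma}

\begin{proof}
Two involutions in the same left cell also lie in the same right cell, so no
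such functions exist when $\lambda$ is exceptional.

Let $\lambda$ be ordinary and put $\pi(z)=\ell(z)+a(\lambda)\bmod2$. In the
situation of (C4) we have $\pi(z)=\pi(x)+\pi(y)$. Fix a left cell
$L_0\subset\lambda$, and choose $w_L\in L\cap L_0^{-1}$ for every left cell
$L\subset\lambda$. Suppose that $z\in L$ and $z^{-1}\in L'$. Apply (C4) to
$w_{L'}$ and $z$ to obtain $z_1\in L\cap L_0^{-1}$, and then to $z_1$ and
$w_L^{-1}$ to obtain $z_2\in L_0\cap L_0^{-1}$. By Theorem~\ref{lusztig},
\[
0=\pi(z_2)=\pi(w_{L'})+\pi(z)+\pi(w_L),
\]
which gives the required functions.
\end{proof}

Fix a two-sided cell $\lambda$. Let $\cQ$ be the quotient of $\cH$ by the maps
which factor through sums of objects $B_y(k)$ with $y\not\ge\lambda$. It
inherits the tensor product, the adjoints and the duality $\D$. Its
indecomposable objects are the $B_y(k)$ with $y\ge\lambda$. They still satisfy
\eqref{hom}, and their multiplicity spaces are unchanged. Minimal complexes
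remain minimal in $\cQ$.

The \emph{cell category} $\cH_\lambda$ is the full subcategory of $\cQ$ formed
by sums of the $B_w(k)$ with $w\in\lambda$. It is closed under adjoints, and
under tensor product on either side with any object of $\cQ$.

\begin{lemma}\label{faithful}
Let $e:Y\to Z$ be a map in $\cQ$ with $Z\in\cH_\lambda$. Suppose either that
$1_{Z^*}\otimes e=0$, or that $ef=0$ for every map $f$ with source in
$\cH_\lambda$. Then $e=0$.
\end{lemma}

\begin{proof}
The map $Z^*Y\to\one$ adjoint to $e$ factors through $1_{Z^*}\otimes e$, which
deals with the first case. The map adjoint to $1_{Z^*}\otimes e$ is the
composite of $e$ with the evaluation $ZZ^*Y\to Y$. Since $ZZ^*Y\in\cH_\lambda$,
the second case reduces to the first.
\end{proof}

\begin{lemma}\label{link}
Let $\chi,\kappa_1,\kappa_2$ be real functions on $\lambda$, with $\chi$
nowhere zero. Suppose that $\kappa_1(x)=\chi(z)\kappa_2(y)$ whenever
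$x,y,z\in\lambda$ and $z$ occurs in $B_xB_y$. Then $\kappa_1$ is constant on
right cells, $\kappa_2$ is constant on left cells, and $\kappa_1=\chi\kappa_2$.
\end{lemma}

\begin{proof}
Suppose that $y,w\in\lambda$ and that $w$ occurs in $B_sB_y$. Then $sw<w$, so
for $x=w^{-1}$ we have $B_xB_s\cong B_x(1)\oplus B_x(-1)$. By
Lemma~\ref{faithful}, applied to the identity of $B_w$, some $z\in\lambda$
occurs in $B_xB_w$. It then occurs in $B_xB_sB_y$, and hence in $B_xB_y$. Thus
$\kappa_2(w)=\kappa_2(y)$. Steps of this kind connect any two elements of a
left cell. The argument for $\kappa_1$ is symmetrical.

Finally, each $z\in\lambda$ occurs in $B_zB_z^*B_z$, and so in $B_zB_y$ for
some $y\in\lambda$. By (C3),
$\kappa_1(z)=\chi(z)\kappa_2(y)=\chi(z)\kappa_2(z)$.
\end{proof}

\section{The half twist}

We begin with the action on objects. The first two results hold in any
characteristic, with cells, $\cQ$ and $\cH_\lambda$ defined as above. The use
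of Perron--Frobenius theory, and of the quotient by a largest tensor ideal
inside the radical, is borrowed from the theory of $2$-representations; see for
example \cite{KMMZ}.

For $w\in\lambda$ write $C_w$ for the minimal complex of $\Delta B_w$ in
$K^b(\cH_\lambda)$.

\begin{lemma}\label{nocancel}
The complex $YC_wY'$ is minimal for all $Y,Y'\in\cH$.
\end{lemma}

\begin{proof}
Put $E=\one\oplus\bigoplus_{s\in S}B_s$, so that $E\Delta\simeq\Delta E$ by
Lemma~\ref{central}(a). For $z,w\in\lambda$ let $m_{zw}$ be the number of
summands of $EB_wE$ which are shifts of $B_z$. Every $B_y$ is a summand of all
large powers of $E$, so the non-negative matrix $(m_{zw})$ is irreducible. The
Perron--Frobenius theorem gives positive numbers $\theta$, $\delta_z$ and
$\gamma_w$ with
\[
\sum_z\delta_zm_{zw}=\theta\delta_w,\qquad
\sum_wm_{zw}\gamma_w=\theta\gamma_z .
\]
For a complex $C$ over $\cH_\lambda$ let $\|C\|$ be the sum of $\delta_z$ over
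all the summands $B_z(k)$ of all its terms. Then $\|ECE\|=\theta\|C\|$.

Now $EC_wE\simeq\Delta EB_wE$, whose minimal complex is the direct sum of
$m_{zw}$ shifted copies of each $C_z$. Hence
\[
\sum_zm_{zw}\|C_z\|\le\theta\|C_w\|,
\]
with equality only if $EC_wE$ is minimal. On multiplying by $\gamma_w$ and
summing over $w$ the two sides become equal, so equality holds for every $w$.
Thus $EC_wE$ is isomorphic, as a complex, to a sum of shifts of the $C_z$. By
induction $E^jC_wE^j$ is minimal for every $j$, and the lemma follows by taking
summands.
\end{proof}

\begin{theorem}\label{objects}
In any characteristic, each two-sided cell $\lambda$ has integers $c(\lambda)$
and $r(\lambda)$, and an involution $w\mapsto w'$ preserving its left cells,
such that
\[
\Delta B_w\simeq B_{w'}(r(\lambda))[-c(\lambda)],\qquad
FB_w\simeq B_w(2r(\lambda))[-2c(\lambda)]
\]
in $K^b(\cH_\lambda)$ for all $w\in\lambda$.
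\end{theorem}

\begin{proof}
Let $\mathcal I$ consist of the maps $f$ in $\cH_\lambda$ for which
$1_Y\otimes f\otimes1_{Y'}$ is radical for all $Y$ and $Y'$. This ideal is
stable under tensor products, so $\Delta$ acts as an equivalence on
$K^b(\cH_\lambda/\mathcal I)$. It consists of radical maps, so each $B_z$
remains non-zero and indecomposable in the quotient. Hence the image of $C_w$
is indecomposable. Its differential is zero by Lemma~\ref{nocancel}, so
$C_w$ has a single indecomposable term, say $C_w=B_{w'}(r_w)[-c_w]$.

Apply $\D$ to get $\Delta^{-1}B_w\simeq B_{w'}(-r_w)[c_w]$, and so
$\Delta B_{w'}\simeq B_w(r_w)[-c_w]$. Then $w''=w$, and
$w'\le_Lw\le_Lw'$. Moreover $FB_w\simeq B_w(2r_w)[-2c_w]$.

Compare the shifts of $B_z$ on the two sides of $F(EB_wE)\simeq E(FB_w)E$. This
shows that $(r_z,c_z)=(r_w,c_w)$ whenever $m_{zw}\ne0$, and hence that both
numbers are constant on $\lambda$.
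\end{proof}

All terms of $\Delta B_w$ lie in cells $\le\lambda$. In characteristic $p$ we
therefore obtain
\[
\sigma_{w_0}\cdot{}^pb_w\equiv(-1)^{c(\lambda)}v^{r(\lambda)}\;{}^pb_{w'}
\]
modulo strictly lower $p$-cells, which is the formula conjectured in \cite{EJ}.

We now return to $\R$. The minimal complex of $\Delta$ has only summands of the
form $B_y(i)$ in degree $i$, by \cite[Theorem 6.9]{EW1}. There is thus no
cancellation in its class, which is
$\sigma_{w_0}=\sum_y(-1)^{\ell(w_0y)}p_{1,w_0y}b_y$ by the inversion formula of
\cite{KL}. It follows from (C2) that
\begin{equation}\label{start}
B_y(i)\text{ appears in the minimal complex of }\Delta
\text{ only if }i\ge a(w_0y).
\end{equation}

\begin{theorem}\label{triangular}
Let $W$ be any finite Coxeter group. Then $c(\lambda)=a(w_0\lambda)$ and
$r(\lambda)=a(w_0\lambda)-a(\lambda)$. For $w\in\lambda$, the minimal complex
of $\Delta B_w$ in $K^b(\cH)$ ends with the single term $B_{w'}(r(\lambda))$ in
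degree $c(\lambda)$, and that of $FB_w$ ends with the single term
$B_w(2r(\lambda))$ in degree $2c(\lambda)$. All their other terms lie in cells
strictly below $\lambda$.
\end{theorem}

\begin{proof}
The number $r=r(\lambda)$ is visible in the Hecke algebra, where its value is
given by \cite{Mat}; see also \cite{L4}. Write $c=c(\lambda)$. By
Theorem~\ref{objects}, $B_{w'}(r)$ is a summand of $B_y(c)B_w$ for some term
$B_y(c)$ of the minimal complex of $\Delta$. Then $y\ge\lambda$, so
$c\ge a(w_0y)\ge a(w_0\lambda)$ by \eqref{start} and (C1). On the other hand
$c\le r+a(\lambda)=a(w_0\lambda)$ by (C2). This finds $c$, and shows that it is
strictly increasing in the order on cells.

We prove the statement about $\Delta B_w$ by induction on $\lambda$. Its
minimal complex has just one summand from $\lambda$, in degree $c$. Let $m\ge c$
be its top degree, and suppose that $B_y(j)$ is a summand in degree $m$, with
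$y$ in a cell $\mu<\lambda$. By minimality the inclusion is a non-zero map
$B_y(j)\to\Delta B_w[m]$ in $K^b(\cH)$, and gives a non-zero map
\[
\Delta^{-1}B_y(j)\to B_w[m].
\]
By the induction hypothesis $\Delta^{-1}B_y\simeq\D(\Delta B_y)$ lies in
degrees $\ge-c(\mu)>-m$, which is a contradiction. The top term is therefore
the single summand from $\lambda$. The same argument applies to $F$.
\end{proof}

\section{Framing and the Lefschetz operator}

In this section we fix $\lambda$ and work in $K^b(\cQ)$. Normalise the twists
by setting
\[
G=\Delta(-r(\lambda))[c(\lambda)],\qquad T=G^2 .
\]
For $w\in\lambda$ we have $GB_w\simeq B_{w'}$ and $TB_w\simeq B_w$. By
Lemma~\ref{central}(a), $G^{-1}B_wG$ is equivalent to an indecomposable
object of $\cH_\lambda$, which its class identifies as $B_{w_0ww_0}$. So we
also have $B_wG\simeq B_{w^\circ}$ for some $w^\circ\in\lambda$. Comparing
parities gives
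\begin{equation}\label{nu}
\ell(w')-\ell(w)\equiv\ell(w^\circ)-\ell(w)\equiv\nu \bmod 2,
\qquad\nu=\ell(w_0)+r(\lambda).
\end{equation}

We regard $T\otimes-$ as an autoequivalence of $\cH_\lambda$, and ask whether
it is isomorphic to the identity. Call an isomorphism $u:X\to TX$ a
\emph{framing} of $X\in\cH_\lambda$. It induces a framing
\[
YuY'=(\tau_Y\otimes1\otimes1)(1\otimes u\otimes1)
\]
of $YXY'$, for any $Y,Y'\in\cH$. By Lemma~\ref{central}(c) this construction
respects sums and shifts in $Y$ and $Y'$, and
$Y_1(YuY')Y_1'=(Y_1Y)u(Y'Y_1')$.

Each $B_z$ with $z\in\lambda$ has a framing $u_z$, unique up to a scalar. Once
these are chosen, any framing $u$ of $X$ determines a linear automorphism
$[u]_z$ of $V_z(X)$, by the rule that $[u]_zf=f'$ when
$uf=(1_T\otimes f')u_z$.

\begin{lemma}\label{unit}
The $u_z$ can be chosen so that every complex eigenvalue of $[Yu_xY']_z$ has
modulus $1$, for all $x,z\in\lambda$ and $Y,Y'\in\cH$.
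\end{lemma}

\begin{proof}
Start from any choice, and let $\Lambda(x,z)$ be the set of moduli of these
eigenvalues as $Y$ and $Y'$ vary. It is non-empty because $z\le x$. It is
finite because we need only take $Y$ and $Y'$ among the $B_w$. We claim that
\begin{equation}\label{mult}
\Lambda(x,z)\Lambda(z,w)\subset\Lambda(x,w).
\end{equation}

Put $X=YB_xY'$ and $u=Yu_xY'$. Choose a decomposition \eqref{decomp}, and let
$u^0$ be the framing of $X$ given by $u_z$ on each summand. Then $u=u^0h$ for
an automorphism $h$ of $X$. By \eqref{hom}, $h$ is block triangular, with
diagonal blocks $[u]_z\otimes1$. Since
$Y_1uY_1'=(Y_1u^0Y_1')(1\otimes h\otimes1)$, the map $[Y_1uY'_1]_w$ is block
triangular on
\[
\bigoplus_{z,i}V^i_z(X)\otimes V_w(Y_1B_zY_1'),
\]
with diagonal blocks $[u]_z\otimes[Y_1u_zY_1']_w$. This proves \eqref{mult}.

A finite non-empty set of positive numbers which is closed under
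multiplication is $\{1\}$. Hence $\Lambda(x,x)=\{1\}$, and then \eqref{mult}
shows that each $\Lambda(x,z)$ is a single number. Fix $x_0\in\lambda$ and
replace each $u_z$ by $\Lambda(x_0,z)u_z$. This changes $\Lambda(x,z)$ to
$\Lambda(x_0,x)\Lambda(x,z)/\Lambda(x_0,z)=1$.
\end{proof}

Suppose that we are given isomorphisms $u_y:B_y\to TB_y$ and
$\tilde u_x:B_x\to B_xT$, for $x,y\in\lambda$. We can let the right-hand factor
of $B_xB_y$ throw out a copy of $T$ and let the left-hand factor absorb it.
This defines an automorphism
\[
g_{x,y}=(\tilde u_x\otimes1)^{-1}(1\otimes u_y):\quad
B_xB_y\longrightarrow B_xTB_y\longrightarrow B_xB_y ,
\]
which commutes with $\eta$ by Lemma~\ref{central}(b).

\begin{lemma}\label{modulus}
Choose the $u_z$ as in Lemma~\ref{unit}, and put
$\tilde u_x=\tau_{B_x}^{-1}u_x$. Then all eigenvalues of $g_{x,y}$ on
$V_z(B_xB_y)$ have modulus $1$.
\end{lemma}

\begin{proof}
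Consider the framings $\phi=u_xB_y$ and $\phi'=B_xu_y$ of $B_xB_y$, and put
$A=[\phi]_z$ and $A'=[\phi']_z$. Then $g_{x,y}=\phi^{-1}\phi'$ acts on
$V_z(B_xB_y)$ as $A^{-1}A'$. We have
\[
(1_T\otimes\phi')\phi=(p\otimes1)(1\otimes u_y),\qquad
(1_T\otimes\phi)\phi'=(p'\otimes1)(1\otimes u_y),
\]
where $p=(1_T\otimes\tau_{B_x})(u_x\otimes1_T)$ and
$p'=(1_T\otimes u_x)\tau_{B_x}$. Both $p$ and $p'$ are isomorphisms
$B_xT\to T^2B_x$, so they are proportional by \eqref{hom}. Hence $A'A=tAA'$ for
some real $t$. If the space is non-zero then $t=\pm1$, by taking determinants.
Thus $(A^{-1}A')^2=\pm A^{-2}A'^2$, where the two factors commute and have
eigenvalues of modulus $1$.
\end{proof}

The Hodge--Riemann relations now determine these eigenvalues completely.

\begin{theorem}\label{sign}
The isomorphisms $u_y$ and $\tilde u_x$ can be chosen so that $g_{x,y}$ acts on
$V_z(B_xB_y)$ as the scalar $(-1)^{\ell(z)}$, for all $x,y,z\in\lambda$.
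\end{theorem}

\begin{proof}
Start from the choice in Lemma~\ref{modulus}. Choose also isomorphisms
$p_x:B_xG\to B_{x^\circ}$ and $q_y:B_y\to GB_{y'}$, and pass a half twist from
one factor to the other by
\[
\psi=(p_x\otimes1)(1\otimes q_y):\quad B_xB_y\longrightarrow B_{x^\circ}B_{y'}.
\]
Since $w_0(\rho)=-\rho$, Lemma~\ref{central}(b) gives
\begin{equation}\label{anti}
\psi\eta=-\eta\psi .
\end{equation}

We first relate $\psi$ to $g_{x,y}$. Write $\bar G=\D G$ and fix an isomorphism
$e:\bar GG\to\one$. The duals of $p_x$ and $q_y$ are maps
$p_x^\dagger:B_{x^\circ}\to B_x\bar G$ and $q_y^\dagger:\bar GB_{y'}\to B_y$.
Define isomorphisms $\hat p_x:B_{x^\circ}G\to B_x$ and
$\hat q_y:B_{y'}\to GB_y$ by
\[
\hat p_x=(1\otimes e)(p_x^\dagger\otimes1_G),\qquad
(e\otimes1)(1_{\bar G}\otimes\hat q_y)=q_y^\dagger .
\]
Then
\[
\psi^\dagger=(1\otimes q_y^\dagger)(p_x^\dagger\otimes1)
=(1\otimes e\otimes1)(p_x^\dagger\otimes\hat q_y)
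=(\hat p_x\otimes1)(1\otimes\hat q_y),
\]
and so
\[
\psi^\dagger\psi=\bigl(\hat p_x(p_x\otimes1_G)\otimes1\bigr)
\bigl(1\otimes(1_G\otimes\hat q_y)q_y\bigr).
\]
The isomorphism $\hat p_x(p_x\otimes1_G):B_xT\to B_x$ depends only on $x$, and
is a multiple of $\tilde u_x^{-1}$. In the same way
$(1_G\otimes\hat q_y)q_y$ is a multiple of $u_y$. Hence
\begin{equation}\label{square}
\psi^\dagger\psi=t_1(x)\,t_2(y)\,g_{x,y}
\end{equation}
for some nowhere zero real functions $t_1$ and $t_2$ on $\lambda$.

Let $P^{-i}$ be a non-zero primitive subspace of $V_z(B_xB_y)$. It is preserved
by $\psi^\dagger\psi$, which commutes with $\eta$. By \eqref{anti}, $\psi$
carries it isomorphically to the corresponding primitive subspace of
$V_z(B_{x^\circ}B_{y'})$, and
\[
\langle\psi f,\eta^i\psi f'\rangle
=(-1)^i\langle f,\eta^i\psi^\dagger\psi f'\rangle
\qquad\text{for }f,f'\in P^{-i}.
\]
By Theorem~\ref{HR}, both $\langle\psi f,\eta^i\psi f'\rangle$ and
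$\langle f,\eta^if'\rangle$ are definite symmetric forms on $P^{-i}$. Therefore
$\psi^\dagger\psi$ is diagonalisable on $P^{-i}$, with real eigenvalues of sign
\[
(-1)^i\,(-1)^{(\ell(x^\circ)-\ell(x)-\nu)/2}\,(-1)^{(\ell(y')-\ell(y)+\nu)/2}.
\]
The exponents are integers by \eqref{nu}, and
$i\equiv\ell(x)+\ell(y)+\ell(z)\bmod 2$.

It follows from \eqref{square} that $g_{x,y}$ is diagonalisable on $P^{-i}$,
with real eigenvalues of sign $(-1)^{\ell(z)}\epsilon_1(x)\epsilon_2(y)$, where
the sign $\epsilon_1(x)$ depends only on $x$ and $\epsilon_2(y)$ only on $y$.
By Lemma~\ref{modulus} the eigenvalues are equal to this sign. Since $g_{x,y}$
commutes with $\eta$, it acts by the same scalar on the whole of
$V_z(B_xB_y)$. Finally, replace $\tilde u_x$ by $\epsilon_1(x)\tilde u_x$ and
$u_y$ by $\epsilon_2(y)u_y$.
\end{proof}

To pass from the multiplicity spaces to the bimodule itself we use a version of
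the argument behind Deligne's canonical splitting \cite{Del}.

\begin{lemma}\label{rigid}
Let $x,y\in\lambda$. An endomorphism $h$ of $B_xB_y$ in $\cQ$ which commutes
with $\eta$, and acts as zero on $V_z(B_xB_y)$ for every $z\in\lambda$, is
zero.
\end{lemma}

\begin{proof}
Choose a decomposition \eqref{decomp}. The ring of endomorphisms of all degrees
becomes
\[
\bigoplus_{j\ge0}\ \bigoplus_{z,w\in\lambda}
\Hom_\R(V_z,V_w)\otimes\Hom_{\cQ}(B_z,B_w(j)),
\]
and is graded by $j$. The component with $j=0$ is the action on the
multiplicity spaces. Suppose that $h\ne0$, and let $h_j$ be its lowest non-zero
component, so that $j\ge1$. The lowest component of the equation $h\eta=\eta h$
shows that $h_j$ commutes with the action of $\eta$ on the multiplicity spaces.
Taking a coefficient of $h_j$, we obtain a non-zero linear map
$\xi:V_z\to V_w$ of degree $-j$ which commutes with $\eta$.

For $f\in P^{-i}\subset V_z$ we have $\eta^{i+1}\xi f=0$. But $\xi f$ lies in
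$V_w^{-i-j}$, on which $\eta^{i+j}$ is injective. So $\xi$ vanishes on all the
primitive subspaces, and hence $\xi=0$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $\lambda$ be a two-sided cell of a finite Coxeter group, and let $k\ge1$.
The following are equivalent.
\begin{itemize}
\item[\textup{(a)}] Either $k$ is even or $\lambda$ is ordinary.
\item[\textup{(b)}] The functors $F^k\otimes-$ and
$(2kr(\lambda))[-2kc(\lambda)]$ from $\cH_\lambda$ to $K^b(\cH_\lambda)$ are
isomorphic.
\item[\textup{(c)}] There is a map
$\alpha:\one(2kr(\lambda))[-2kc(\lambda)]\to F^k$ in $K^b(\cQ)$ such that
$\alpha\otimes1_{B_y}\neq0$ for some $y\in\lambda$.
\end{itemize}
For any $\alpha$ as in \textup{(c)}, the map $\alpha\otimes1_X$ is invertible
for every $X\in\cH_\lambda$.
\end{theorem}

\begin{proof}
Put $U=T^k$. Iterating the maps of Theorem~\ref{sign} gives isomorphisms
$u^{(k)}_y:B_y\to UB_y$ and $\tilde u_x^{(k)}:B_x\to B_xU$. By the interchange
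law,
\begin{equation}\label{power}
(\tilde u^{(k)}_x\otimes1)^{-1}(1\otimes u^{(k)}_y)=g_{x,y}^k ,
\end{equation}
and this acts on $V_z(B_xB_y)$ as $(-1)^{k\ell(z)}$.

(a)$\Rightarrow$(b). If $k$ is even this scalar is $1$. If $k$ is odd and
$\lambda$ is ordinary, it is $\varepsilon_1(x)\varepsilon_2(y)$ for every $z$
which occurs, by Lemma~\ref{parity} and (C3). After rescaling $u^{(k)}_y$ and
$\tilde u^{(k)}_x$ we may therefore assume that the left-hand side of
\eqref{power} is the identity on every multiplicity space. Then
Lemma~\ref{rigid} gives
\[
\tilde u^{(k)}_x\otimes1=1\otimes u^{(k)}_y\qquad\text{for all }x,y\in\lambda .
\]
Let $f:B_y\to B_w(j)$ be any map in $\cH_\lambda$. Both $u_w^{(k)}f$ and
$(1_U\otimes f)u^{(k)}_y$ become $\tilde u^{(k)}_x\otimes f$ when tensored on
the left with $B_x$. Take $x=w^{-1}$ and apply Lemma~\ref{faithful} to see that
they are equal. So the $u^{(k)}_y$ extend to a natural isomorphism $X\to UX$ on
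$\cH_\lambda$.

(b)$\Rightarrow$(c). Let $\zeta_X:X\to UX$ be a natural isomorphism. By
\eqref{start} and (C1), the minimal complex of $G$ over $\cQ$ lies in degrees
$\ge0$, and its term of degree $0$ belongs to $\cH_\lambda$. This term is
non-zero, since $GB_w\simeq B_{w'}$. Let $D$ be the minimal complex of
$G^{-1}\simeq\D G$, and $C$ that of $UD\simeq G^{2k-1}$. Then $D$ lies in
degrees $\le0$ and $C$ in degrees $\ge0$, with $D^0,C^0\in\cH_\lambda$ and
$D^0\ne0$.

The inclusion $\iota:D^0\to D$ is non-zero in $K^b(\cQ)$, and hence so is
\[
\beta_0=(1_U\otimes\iota)\,\zeta_{D^0}:\quad D^0\longrightarrow C .
\]
As $C^{-1}=0$, there are no homotopies between maps from an object of $\cQ$ to
$C$. We can thus treat $\beta_0$ as a map $D^0\to C^0$ killed by the
differential of $C$. Let $d:D^{-1}\to D^0$ be the differential of $D$. For any
$f:X\to D^{-1}$ with $X\in\cH_\lambda$, naturality gives
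\[
\beta_0\,df=(1_U\otimes\iota\,df)\,\zeta_X=0,
\]
because $\iota d$ is null-homotopic. By Lemma~\ref{faithful}, $\beta_0d=0$.
Hence $\beta_0=\beta\iota$ for a chain map $\beta:D\to C\simeq UD$. Since $D$
is invertible, $\beta=\alpha\otimes1_D$ for some $\alpha:\one\to U$. Then
$(1_U\otimes\iota)(\alpha\otimes1_{D^0})=\beta_0\ne0$, so
$\alpha\otimes1_{B_y}\ne0$ for some $y$ which occurs in $D^0$.

(c)$\Rightarrow$(a). Regard $\alpha$ as a map $\one\to U$, and use the
normalisation in \eqref{power}. By \eqref{hom} there are real functions
$\kappa_1$ and $\kappa_2$ on $\lambda$ with
\[
1_{B_x}\otimes\alpha=\kappa_1(x)\,\tilde u^{(k)}_x,\qquad
\alpha\otimes1_{B_y}=\kappa_2(y)\,u^{(k)}_y .
\]
These give two expressions for $1_{B_x}\otimes\alpha\otimes1_{B_y}$. Comparing
them by \eqref{power}, we find that $\kappa_1(x)=(-1)^{k\ell(z)}\kappa_2(y)$
whenever $z\in\lambda$ occurs in $B_xB_y$. By Lemma~\ref{link}, $\kappa_1$ is
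constant on right cells, $\kappa_2$ is constant on left cells, and
\[
\kappa_1(z)=(-1)^{k\ell(z)}\kappa_2(z)\qquad\text{for all }z\in\lambda .
\]
Then $|\kappa_1|=|\kappa_2|$ is constant on $\lambda$ by (C3), and it is
non-zero by hypothesis. This proves the last assertion of the theorem. If $k$
is odd then $(-1)^{\ell(z)}=\kappa_1(z)/\kappa_2(z)$, and $\lambda$ is ordinary
by Lemma~\ref{parity}.
\end{proof}

\section{Connections with idempotents and diagonalisation}

We first recover the classical eigenvalue. In the symmetric group, the Young
diagram $\lambda$ labels the cell containing the longest element of its row
subgroup, and $e_\lambda$ generates the irreducible representation belonging to
this cell. Multiplication by $w_0$ conjugates the diagram, so that
\[
a(\lambda)=\sum_i\binom{\lambda_i}2,\qquad
c(\lambda)=\sum_j\binom{\lambda_j^\vee}2,\qquad 2r(\lambda)=-n_\lambda .
\]
All these cells are ordinary, and Theorem~\ref{main}(b) with $k=1$ reduces in
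the Grothendieck group to formula \eqref{classical} of Aiston and Morton.

In the theory of Elias and Hogancamp \cite{EH1,EH2}, a \emph{scalar object} is
a finite direct sum of shifts of $\one$. A \emph{diagonalisation} of $F$
consists of finitely many maps $\alpha_j:\Sigma_j\to F$ from scalar objects,
together with a decomposition of $\one$ into orthogonal idempotent complexes,
the $j$th of which is annihilated by $\Cone(\alpha_j)$. They show in \cite{EH1}
that a diagonalisation satisfies
\[
\bigotimes_j\Cone(\alpha_j)\simeq0,
\]
which is the counterpart of the minimal polynomial of the full twist.

\begin{theorem}\label{false}
Suppose that $W$ has an irreducible factor of type $E_7$, $E_8$, $H_3$ or
$H_4$, and let $k\ge1$ be odd. For any maps $\alpha_j:\Sigma_j\to F^k$ in
$K^b(\cH)$ from scalar objects,
\[
\Cone(\alpha_1)\otimes\cdots\otimes\Cone(\alpha_m)\not\simeq0 .
\]
In particular, the full twist of $W$ is not categorically diagonalisable.
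\end{theorem}

\begin{proof}
Choose an exceptional cell $\lambda$ and work in $K^b(\cQ)$. It is enough to
show that $\Cone(\alpha)\otimes X\not\simeq0$, for every map
$\alpha:\Sigma\to F^k$ from a scalar object and every non-zero
$X\in K^b(\cH_\lambda)$. We can then apply the cones in turn to any $B_y$ with
$y\in\lambda$. If $\Sigma=0$ the cone is invertible, so assume that
$\Sigma\ne0$.

Write $\mathbf h(X)$ for the cohomology of the complex
$\bigoplus_{z\in\lambda}V_z(X)$. This bigraded space records the terms of the
minimal complex of $X$. For $y\in\lambda$ the space $\mathbf h(F^kB_y)$ lies in
a single bidegree, so only the summands $\one(2kr(\lambda))[-2kc(\lambda)]$ of
$\Sigma$ can contribute to $\mathbf h(\alpha\otimes1_{B_y})$. On these summands
$\alpha\otimes1_{B_y}$ is zero, by Theorem~\ref{main}. Thus
$\mathbf h(\alpha\otimes1_{B_y})=0$.

Take $X$ to be minimal, and let $X'\to X$ be the inclusion of its term of top
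degree. Then $\mathbf h(\Sigma X')$ is non-zero and injects into
$\mathbf h(\Sigma X)$. By naturality its image is killed by
$\mathbf h(\alpha\otimes1_X)$. So $\alpha\otimes1_X$ is not invertible, and its
cone is non-zero.
\end{proof}

The smallest example is the group $H_3$, where the obstruction lies in the cell
of $32$ elements which carries the two representations of dimension $4$.

For every other finite Coxeter group, Theorem~\ref{main} provides an eigenmap
of $F$ for each cell in the corresponding category $K^b(\cQ)$. It does the same
for $F^2$ in all finite types. We have not shown that these maps lift to
$K^b(\cH)$, as they do in type $A$ by \cite{EH2}. The natural amended form of
the conjecture is that $F^2$ is always diagonalisable, and that $F$ is
diagonalisable exactly when $W$ has no exceptional cell.

\end{document}
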